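\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\hN}{\mathrm{h}\mathcal N}
\newcommand{\Fin}{\mathcal Fin}
\newcommand{\Orb}{\mathcal Orb}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
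\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}

\title{Bi-incomplete ring spectra as diagrams of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

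\begin{document}

\begin{abstract}
An equivariant commutative ring, for a finite group \(G\), may have only some of the possible transfers and only some of the possible norms. The choices are recorded by a compatible pair of transfer systems. For every such pair we describe the resulting bi-incomplete ring spectra in non-equivariant terms.

We show that compatibility is exactly the condition needed to form a certain category of spans of orbits, and that the geometric fixed points of a bi-incomplete ring spectrum are a diagram of commutative ring spectra on this category. This gives an equivalence of homotopy theories rationally, and also after \(K(h)\)- or \(T(h)\)-localisation at any prime and height. In particular, rational bi-incomplete ring spectra have an algebraic model. Without localisation, bi-incomplete ring spectra are the coalgebras for a comonad on diagrams, which we calculate in terms of Tate constructions. We also classify bi-incomplete Tambara functors away from the order of \(G\), and we finish with examples.
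\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let \(G\) be a finite group. The representation rings of the subgroups of \(G\) are related by restriction, induction and tensor induction. A Tambara functor abstracts this structure, with \emph{transfers} in place of induction and \emph{norms} in place of tensor induction. In homotopy theory either kind of map can be partly missing. The transfers depend on which orbits are dualisable, and the norms depend on the operad that governs the multiplication. Blumberg and Hill \cite{BH22} record the two choices by a compatible pair of transfer systems \((\cO_a,\cO_m)\), and call the resulting rings \emph{bi-incomplete}.

Two parts of the rational theory have been studied. When all transfers are present, rational Mackey functors and spectra split into representations of Weyl groups, by Greenlees and May \cite{GM} and Th\'evenaz and Webb \cite{TW}. Norms then become ring maps between geometric fixed points. Wimmer \cite{Wim} proved that these maps determine a rational ring spectrum with all norms. Tigilauri \cite{Tig} and Balderrama, Davies and Linskens \cite{BDL} extended this to any \(\cO_m\), still with all transfers.

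When there is no multiplication, Barnes, Hill and K\k{e}dziorek \cite{BHK} split the category of rational \(\cO_a\)-Mackey functors for any \(\cO_a\), using idempotents of the incomplete Burnside ring. With Bohmann they have studied the global dimension of the summands and announced an algebraic model for rational incomplete spectra \cite{BBHK}. This splitting does not describe rings, because norms can pass from one summand to another.

Our aim is to describe bi-incomplete rings for every compatible pair, rationally, chromatically and integrally.

\subsection{Main results}
Call a subgroup \(L\subseteq H\) \emph{dense} in \(H\) if it lies in no proper subgroup \(J\) of \(H\) with \(J\to H\) in \(\cO_a\). Restriction to a dense subgroup survives the passage to geometric fixed points, and so does a norm. The first result explains how these two kinds of map compose.

\begin{MainTheorems}\label{thm:A}
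The pair \((\cO_a,\cO_m)\) is compatible if and only if, whenever \(K\to H\) is in \(\cO_m\) and \(L\) is dense in \(H\), we have \(H=KL\) and \(K\cap L\) is dense in \(K\).
\end{MainTheorems}

For a compatible pair there is therefore a \((2,1)\)-category \(\cN\) whose objects are the orbits and whose morphisms are the spans of orbits
\[
G/H\xleftarrow{\ \text{dense}\ }G/L\xrightarrow{\ \cO_m\ }G/K.
\]
Its homotopy category \(\hN\) is equivalent to a finite category. We call the groups \(W_HK=N_H(K)/K\), for \(K\to H\) in \(\cO_a\), the \emph{admissible Weyl groups}. Let \(n\) be the least common multiple of their orders, a divisor of \(|G|\).

\begin{MainTheorems}\label{thm:B}
The category of \((\cO_a,\cO_m)\)-Tambara functors in which \(n\) is invertible is equivalent to the category of functors from \(\hN\) to commutative \(\Z[1/n]\)-algebras.
\end{MainTheorems}

Our main results concern ring spectra. Let \(E\) be a spectrum, let \(\Sp_E\) be the \(\infty\)-category of \(E\)-local spectra, and let \(\Sp^a_E\) denote \(\cO_a\)-incomplete spectral Mackey functors with \(E\)-local values. In Section \ref{sec:norms} we construct \(\cO_m\)-norms on \(\Sp^a_E\). The normed algebras form the \(\infty\)-category \(\NAlg(\Sp^a_E)\) of \emph{\(E\)-local bi-incomplete ring spectra}. They need not be connective.

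Say that \(E\) is \emph{Tate-acyclic for \(\cO_a\)} if the additive norm \(Y_{h\Lambda}\to Y^{h\Lambda}\), formed in \(\Sp_E\), is an equivalence for every admissible Weyl group \(\Lambda\) and every \(E\)-local spectrum \(Y\) with a \(\Lambda\)-action. This holds for \(H\Q\) and \(\bS[1/n]\). It also holds for \(K(h)\) and \(T(h)\) at every prime and every finite height \(h\), by \cite{GS,HS,Kuhn}.

\begin{MainTheorems}\label{thm:C}
Let \((\cO_a,\cO_m)\) be compatible and let \(E\) be Tate-acyclic for \(\cO_a\). Geometric fixed points give an equivalence
\[
\Phi\colon\NAlg(\Sp^a_E)\xrightarrow{\ \simeq\ }\Fun\big(\cN,\CAlg(\Sp_E)\big).
\]
Rational bi-incomplete ring spectra are modelled by strict diagrams on \(\hN\) of commutative differential graded \(\Q\)-algebras.
\end{MainTheorems}

On the underlying categories of spectra, Tate-acyclicity is necessary as well as sufficient for \(\Phi\) to be an equivalence, see Theorem \ref{thm:additive}. When it fails, the diagram has to be supplemented by gluing data.

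\begin{MainTheorems}\label{thm:D}
Let \((\cO_a,\cO_m)\) be compatible and let \(E\) be any spectrum, for example the sphere. Then \(\Phi\) identifies \(\NAlg(\Sp^a_E)\) with the coalgebras for a comonad \(\Theta\) on \(\Fun(\cN,\CAlg(\Sp_E))\). On underlying spectra,
\[
(\Theta F)(G/H)\simeq\prod_{(K)}F(G/K)^{t_{\cF(K,H)}W_HK}.
\]
The product is over the \(H\)-conjugacy classes of subgroups \(K\) with \(K\to H\) in \(\cO_a\). The Tate construction is formed in \(\Sp_E\), for the family \(\cF(K,H)\) of those \(L/K\subseteq W_HK\) with \(L\) not dense in \(H\).
\end{MainTheorems}

In Section \ref{sec:model} we deduce that rational bi-incomplete Tambara functors are equivalent to rational bi-incomplete Eilenberg--Mac Lane ring spectra. We also determine which of the idempotent summands of \cite{BHK} carry norms. The examples in Section \ref{sec:examples} include a pair for which \(\cN\) is not equivalent to an ordinary category.

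\subsection{Connection to earlier work}
The closest work is \cite{BDL}. There, rational global ultracommutative rings are described by spans of finite groups with one surjective and one injective leg. The proof makes geometric fixed points into a normed functor and then calculates the normed algebras in its target. Theorem \ref{thm:C} follows the same outline, with dense maps in the role of surjections. All transfers are present in \cite{BDL}. Here we need Theorem \ref{thm:A} even to define the target, and we need a calculation of geometric fixed points for incomplete spectra. We make that calculation over the sphere, which gives the chromatic cases and Theorem \ref{thm:D}.

Describing genuine \(G\)-spectra by geometric fixed points and Tate constructions goes back to \cite{GM}, and was developed by Glasman \cite{Gla} and by Ayala, Mazel-Gee and Rozenblyum \cite{AMGR}. Yang \cite{Yang} treats normed rings for \(C_p\) in this way. Dense inclusions are the left class of the weak factorisation system that Franchere, Ormsby, Osorno, Qin and Waugh \cite{FOOQW} attach to a transfer system. Other criteria for compatibility are given in \cite{BH22} and by Chan \cite{Chan}. The additive part of Theorem \ref{thm:B} is close in spirit to the equivalences of Lack and Street \cite{LS}, and our ghost coordinates are a version of those in \cite{Th,CMQSV}.

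We work with spectral Mackey functors throughout. For their relation to the incomplete spectra of \cite{BH19}, due to Smith, see \cite[Section 1.3]{BHK}. Our construction of norms follows Bachmann and Hoyois \cite{BaHo} and Cnossen, Haugseng, Lenz and Linskens \cite{CHLL}. In the complete case, normed algebras agree with strictly commutative ring \(G\)-spectra by \cite{LLP}. We do not prove a point-set comparison for incomplete \(\cO_a\).

\subsection{Notation}
We write \(\Fin\) for finite sets, \(\Fin^G\) for finite \(G\)-sets and \(\Orb^G\) for the orbit category. The letters \(O\) and \(W\) denote orbits. For a map \(f\colon X\to Y\), the pullback functor \(f^*\colon\Fin^G_{/Y}\to\Fin^G_{/X}\) has a left adjoint \(f_!\) and a right adjoint \(f_*\). We write \(\bS[S]\) for \(\Sigma^\infty_+S\).

\section{Background}

\subsection{Transfer systems and compatible pairs}
A \emph{transfer system} \(\cO\) is a partial order \(\to\) on the subgroups of \(G\) that refines inclusion, is invariant under conjugation, and has \(K\cap L\to L\) whenever \(K\to H\) and \(L\subseteq H\). A map \(f\) of finite \(G\)-sets is \emph{\(\cO\)-admissible} if \(\Stab(x)\to\Stab(f(x))\) for all \(x\).

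Admissible maps include injections and fold maps. They are closed under composition, pullback and disjoint union. They also satisfy \emph{cancellation}: if \(gf\) is admissible then so is \(f\), as one sees by restricting to \(\Stab(f(x))\).

Fix transfer systems \(\cO_a\) and \(\cO_m\). We call their admissible maps \emph{additive} and \emph{multiplicative}, respectively.

\begin{definition}[\cite{BH22}]
The pair \((\cO_a,\cO_m)\) is \emph{compatible} if \(f_*U\to Y\) is additive for every multiplicative \(f\colon X\to Y\) and every additive \(U\to X\).
\end{definition}

\subsection{Bi-incomplete Tambara functors}
For a compatible pair, an \emph{\((\cO_a,\cO_m)\)-Tambara functor} \(T\) has a set \(T(X)\) for each finite \(G\)-set \(X\). It has contravariant maps \(\res_g\) for all \(g\), and covariant maps \(\tr_a\) and \(\nm_f\) for additive \(a\) and multiplicative \(f\). Each kind of map is functorial, restriction takes disjoint unions to products, and transfers and norms commute with restriction in pullback squares. For \(a\colon U\to X\) and \(f\colon X\to Y\) we have the distributive law
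\begin{equation}\label{eq:dist}
\nm_f\tr_a=\tr_\pi\nm_{f'}\res_e,\qquad\text{where}\quad
U\xleftarrow{e}f^*f_*U\xrightarrow{f'}f_*U\xrightarrow{\pi}Y.
\end{equation}
Transfer and norm along fold maps make \(T(X)\) a commutative semiring, which is required to be a ring.

\subsection{Spans}
An \emph{adequate triple} \((\cC;B,F)\) is a category with two wide subcategories whose maps have pullbacks along each other and are stable under these pullbacks. It has a \((2,1)\)-category \(\Span(\cC;B,F)\) of spans with backward leg in \(B\) and forward leg in \(F\). This construction preserves products, and it is functorial for functors that preserve \(B\), \(F\) and those pullbacks \cite{Bar,HHLN}.

We use the standard sum-preserving symmetric monoidal functor \(\Span(\Fin)\to\Sp\). It sends \(S\) to \(\bS[S]\), a forward map to the induced map, and a backward map to the dual of the induced map.

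\section{Dense maps and compatibility}\label{sec:dense}

\subsection{Dense maps}

\begin{definition}
A map of orbits \(O'\to O\) is \emph{dense} if, in every factorisation \(O'\to W\to O\) with \(W\to O\) an additive map of orbits, \(W\to O\) is invertible. A map of finite \(G\)-sets is \emph{dense} if it is a disjoint union of dense maps of orbits.
\end{definition}

Thus \(G/L\to G/H\) is dense exactly when \(L\) is dense in \(H\). A dense map is surjective and induces a bijection on sets of orbits.

\begin{lemma}\label{lem:factor}
Dense maps have the following properties.
\begin{enumerate}
\item They have the unique left lifting property against additive maps, and they are closed under composition.
\item Every map is a dense map followed by an additive map, uniquely up to unique isomorphism.
\item A map with the right lifting property against dense maps of orbits is additive.
\end{enumerate}
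\end{lemma}

\begin{proof}
It suffices to treat dense maps of orbits in (1). Given a square from a dense map \(O'\to O\) to an additive map \(U\to V\), the image of \(O'\) in \(O\times_VU\) is an orbit that maps additively to \(O\). It therefore maps isomorphically, which gives a lift. The lift is unique because \(O'\to O\) is surjective. If a composite \(O''\to O'\to O\) of dense maps factors through an additive map \(W\to O\), then so does \(O'\to O\) by lifting, and \(W\to O\) is invertible.

For (2), factor a map \(O\to V\) through an additive map \(W\to V\) with \(W\) an orbit of the largest possible cardinality. Then \(O\to W\) is dense. For a general source do this on each orbit. Uniqueness follows from (1).

For (3), let \(U\to V\) have the lifting property. Let \(O\subseteq U\) be an orbit and factor \(O\to W\to V\) as in (2). The inclusion of \(O\) extends over \(W\), so \(O\to W\) is injective, hence invertible. Thus \(O\to V\) is additive.
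\end{proof}

\begin{notation}
Let \(\cD_X\) be the category of orbits over \(X\) and dense maps over \(X\), and put \(\cD=\cD_{G/G}\). A finite \(G\)-set \(U\) over \(X\) gives a presheaf \(h_U=\Hom_X(-,U)\) on \(\cD_X\).

Let \(\cW(U)\) be a set of representatives for the isomorphism classes of additive maps \(w\colon W\to U\) from an orbit, and put \(\Lambda_w=\Aut_U(W)\). For \(U=G/H\) these are the maps \(G/K\to G/H\) with \(K\to H\) in \(\cO_a\), up to \(H\)-conjugacy, and \(\Lambda_w\cong W_HK\). So the groups \(\Lambda_w\) are the admissible Weyl groups.
\end{notation}

By Lemma \ref{lem:factor}, for any additive map \(U'\to U\) over \(X\), composition gives an isomorphism
\begin{equation}\label{eq:decomp}
\coprod_{w\in\cW(U)}\big(\cD_X(-,W)\times\Hom_U(W,U')\big)/\Lambda_w\ \xrightarrow{\ \cong\ }\ h_{U'}.
\end{equation}
The actions are free because dense maps are surjective. In particular, \(h_U\cong\coprod_w\cD_X(-,W)/\Lambda_w\).

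\subsection{Compatibility}
The next result contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:compatible}
The following are equivalent.
\begin{enumerate}
\item The pair \((\cO_a,\cO_m)\) is compatible.
\item The pullback of a dense map along a multiplicative map is dense.
\item If \(K\to H\) is in \(\cO_m\) and \(L\) is dense in \(H\), then \(H=KL\) and \(K\cap L\) is dense in \(K\).
\item For every multiplicative \(f\), the functor \(f_*\) preserves additive maps.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) can be checked on maps of orbits. The pullback \(G/K\times_{G/H}G/L\) is an orbit exactly when \(H=KL\), and it is then \(G/(K\cap L)\). So (2) and (3) are equivalent.

Assume (1). Let \(f\colon X\to Y\) be multiplicative and \(u\colon Y'\to Y\) dense. Factor the pullback \(u'\colon f^*Y'\to X\) as a dense map \(d\colon f^*Y'\to U\) followed by an additive map \(a\colon U\to X\). The adjoint of \(d\) is a map \(Y'\to f_*U\) over \(Y\). Since \(f_*U\to Y\) is additive, this extends along \(u\) to a section \(Y\to f_*U\). Its adjoint is a section \(\sigma\) of \(a\) with \(\sigma u'=d\). As \(d\) is surjective, so is \(\sigma\). Hence \(a\) is invertible and (2) holds.

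Assume (2), and let \(a\) be an additive map over \(X\). A lifting problem of a dense map \(u\) against \(f_*a\) is adjoint to a lifting problem of the dense map \(f^*u\) against \(a\). Lemma \ref{lem:factor} now gives (4). Finally, (4) implies (1) because \(f_*X=Y\).
\end{proof}

From now on the pair is compatible.

\begin{definition}
Let \(\cN=\Span(\Orb^G;\text{dense},\text{multiplicative})\). For a functor \(F\) on \(\cN\), write \(\rho_u\) for the map induced by a backward dense map \(u\), and \(\nu_f\) for the map induced by a forward multiplicative map \(f\).
\end{definition}

\begin{proposition}\label{prop:EI}
Every endomorphism in \(\cN\) is invertible. Hence the conjugacy classes of subgroups are partially ordered by setting \((K)\preceq(H)\) when there is a morphism from \(G/K\) to \(G/H\) in \(\cN\).
\end{proposition}

\begin{proof}
Take a span \(O\leftarrow W\to O\) with \(|W|=r|O|\). The apex of its \(k\)th power is an orbit with \(r^k|O|\) elements. This is at most \(|G|\) for all \(k\), so \(r=1\).
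\end{proof}

\section{Tambara functors away from the group order}\label{sec:tambara}

\subsection{Geometric fixed points}
Let \(T\) be an \((\cO_a,\cO_m)\)-Tambara functor. For an orbit \(O\), let \(I(O)\subseteq T(O)\) be the sum of the images of the transfers along non-invertible additive maps of orbits. It is an ideal, by \eqref{eq:dist} for a fold map. Put \(\Phi T(O)=T(O)/I(O)\).

For \(x\in T(X)\) and \(p\colon O\to X\), the \emph{ghost coordinate} \(x_p\in\Phi T(O)\) is the class of \(\res_px\). We have
\begin{equation}\label{eq:ghost1}
(\res_gx)_p=x_{gp},\qquad(\tr_ax)_p=\sum_{q\,:\,aq=p}x_q.
\end{equation}
The second formula holds because the lifts of \(p\) correspond to the orbits of the pullback of \(a\) that map isomorphically to \(O\).

\begin{lemma}
Dense restrictions and norms make \(\Phi T\) a functor from \(\hN\) to commutative rings. For multiplicative \(f\colon X\to Y\) and \(p\colon O\to Y\),
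\begin{equation}\label{eq:ghost2}
(\nm_fx)_p=\prod_{O'\subseteq O\times_YX}\nu_{O'\to O}(x_{O'\to X}),
\end{equation}
where the product is over orbits.
\end{lemma}

\begin{proof}
A dense map does not lift along a non-invertible additive map of orbits. So dense restrictions descend to \(\Phi T\), by \eqref{eq:ghost1}.

Let \(f\colon O_1\to O_2\) be multiplicative and \(a\colon U\to O_1\) additive. Sections of \(f_*U\to O_2\) correspond to sections \(\sigma\) of \(a\). Hence \eqref{eq:dist} and \eqref{eq:ghost1} give
\[
\nm_f\tr_ax\equiv\sum_\sigma\nm_f\res_\sigma x\pmod{I(O_2)}.
\]
Taking \(U=O_1\amalg U'\), where \(U'\to O_1\) has no section, shows that \(\nm_f\) descends to \(\Phi T\). Taking \(U=O_1\amalg O_1\) shows that the result preserves sums. It preserves products and the unit by functoriality of norms. The pullback relation between norms and restrictions gives both functoriality on \(\hN\) and \eqref{eq:ghost2}.
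\end{proof}

\subsection{Recovering a Tambara functor}
For a functor \(F\) from \(\hN\) to commutative rings, let \(\Psi F(X)\) be the ring of families \((x_p)\), indexed by the maps \(p\colon O\to X\), with \(x_p\in F(O)\) and \(x_{pu}=\rho_ux_p\) for all dense \(u\).

\begin{lemma}
Formulas \eqref{eq:ghost1} and \eqref{eq:ghost2} make \(\Psi F\) an \((\cO_a,\cO_m)\)-Tambara functor.
\end{lemma}

\begin{proof}
Let \(u\colon O_1\to O_2\) be dense. The lifts of \(p\) and of \(pu\) along an additive map correspond bijectively, so transfers preserve the condition on families. By Theorem \ref{thm:compatible}, the orbits of \(O_1\times_YX\) are the pullbacks of the orbits of \(O_2\times_YX\), and they map densely to them. The composition law in \(\hN\) then shows that norms preserve the condition.

Functoriality and the pullback relations follow by composing lifts and pasting pullbacks, and \(\Psi F\) takes disjoint unions to products. It remains to check \eqref{eq:dist}. Each \(\nu\) is a ring map, so
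\[
(\nm_f\tr_ax)_p=\prod_{O'}\ \sum_{q\in\Hom_X(O',U)}\nu(x_q)
=\sum_{q\in\Hom_X(f^*O,U)}\ \prod_{O'}\nu(x_{q|O'}).
\]
The last sum is indexed by \(\Hom_Y(O,f_*U)\), and it equals \((\tr_\pi\nm_{f'}\res_ex)_p\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Ghost coordinates give a map of Tambara functors \(\gamma\colon T\to\Psi\Phi T\). The rule \(x\mapsto x_{\id}\) gives a map of diagrams \(\epsilon\colon\Phi\Psi F\to F\), and \(\Psi\epsilon\circ\gamma=\id\) on \(\Psi F\). By \eqref{eq:decomp},
\[
\Psi F(X)\cong\prod_{w\in\cW(X)}F(W)^{\Lambda_w}.
\]
In particular \(F(O)\) is a natural factor of \(\Psi F(O)\), so \(\Psi\) reflects isomorphisms. It therefore suffices to show that \(\gamma\) is bijective when \(n\) is invertible.

Let \(T_k\subseteq T(X)\) be the sum of the images of the \(\tr_w\) with \(|W|\geq k\). Then \(T_1=T(X)\) and \(T_{|G|+1}=0\). Filter \(\Psi\Phi T(X)\) by the products of the factors with \(|W|\geq k\). For \(w\neq w'\) in \(\cW(X)\) with \(|W'|\leq|W|\), there is no map \(W'\to W\) over \(X\). Hence
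\[
(\tr_wy)_{w'}=0,\qquad(\tr_wy)_w=\sum_{\lambda\in\Lambda_w}\rho_\lambda(y_{\id}).
\]
So \(\gamma\) preserves the filtrations. Moreover, the composite
\[
\bigoplus_{|W|=k}\Phi T(W)_{\Lambda_w}\xrightarrow{\ \tr\ }T_k/T_{k+1}\xrightarrow{\ \gamma\ }\prod_{|W|=k}\Phi T(W)^{\Lambda_w}
\]
is the sum of the additive norm maps. It is bijective because each \(|\Lambda_w|\) is invertible. The first map is surjective, so both maps are bijective.
\end{proof}

\section{Geometric fixed points of incomplete spectra}\label{sec:spectra}

\subsection{The functor and its right adjoint}
For a finite \(G\)-set \(X\), put
\[
\cB(X)=\Span(\Fin^G_{/X};\text{additive},\text{all}),\qquad
\Sp^a(X)=\Fun^\times(\cB(X)^{\op},\Sp).
\]
Thus \(\Sp^a(G/H)\) consists of incomplete spectral Mackey functors for \(H\). The fibre product over \(X\) makes \(\cB(X)\) symmetric monoidal, and \(\Sp^a(X)\) has the Day convolution product.

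There is a symmetric monoidal functor \(\Sigma^\infty\colon\cB(X)\to\Sp^a(X)\) with \(\map(\Sigma^\infty U,M)\simeq M(U)\). Its image generates under colimits and shifts. Let \(\cG(U,V)\subseteq\cB(X)(U,V)\) be the groupoid of spans whose apex is an orbit. The groupoid of all spans is the free symmetric monoidal groupoid on \(\cG(U,V)\). The Barratt--Priddy--Quillen theorem therefore gives
\begin{equation}\label{eq:BPQ}
(\Sigma^\infty V)(U)\simeq\bS[\cG(U,V)].
\end{equation}
Under this equivalence, transfers in \(U\) are given by composing with the backward leg.

The pairing \((O,U)\mapsto h_U(O)\) is a map of adequate triples
\begin{equation}\label{eq:pairing}
(\cD_X^{\op};\text{invertible},\text{all})\times(\Fin^G_{/X};\text{additive},\text{all})\longrightarrow(\Fin;\text{all},\text{all}).
\end{equation}
Indeed, it preserves pullbacks in \(U\), and unique lifting says that a dense map and an additive map together give a pullback square of sets. We obtain a sum-preserving symmetric monoidal functor \(U\mapsto\bS[h_U]\) on \(\cB(X)\). Its colimit-preserving extension is the \emph{geometric fixed point functor}
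\[
\Phi\colon\Sp^a(X)\longrightarrow\Fun(\cD_X^{\op},\Sp),
\]
which is symmetric monoidal for the pointwise product. By \eqref{eq:decomp}, its right adjoint \(\Psi\) satisfies
\begin{equation}\label{eq:Psi}
\Psi F(U)\simeq\map(\bS[h_U],F)\simeq\prod_{w\in\cW(U)}F(W)^{h\Lambda_w}.
\end{equation}
The unit, followed by projection to the factor \(w=\id\), is a natural map \(M(O)\to\Phi M(O)\).

Let \(\Sp^a_E(X)\subseteq\Sp^a(X)\) consist of the functors with \(E\)-local values. The functor \(\Phi\) commutes with \(E\otimes-\), and \(\Psi\) preserves local objects. So there is an induced adjunction between \(\Sp^a_E(X)\) and \(\Fun(\cD_X^{\op},\Sp_E)\), which we also call \((\Phi,\Psi)\). Colimits of \(E\)-local spectra are always formed in \(\Sp_E\).

\subsection{Killing transfers}
Fix an orbit \(O\) over \(X\). Let \(P\to O\) be the disjoint union of the non-invertible maps in \(\cW(O)\), and let \(P_\bullet\) be its \v{C}ech nerve. All of its structure maps are additive, by cancellation. Every orbit in \(P_k\) has more elements than \(O\).

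\begin{lemma}\label{lem:cofibre}
For \(M\in\Sp^a_E(X)\), transfers give a natural cofibre sequence
\[
|M(P_\bullet)|\longrightarrow M(O)\longrightarrow\Phi M(O).
\]
\end{lemma}

\begin{proof}
It suffices to treat \(E=\bS\) and then localise. Applying \(\Phi\) and evaluating at \(O\) gives a map
\[
M(U)\to\map(\bS[h_U(O)],\Phi M(O)),
\]
natural in \(U\in\cB(X)^{\op}\). The target is zero for \(U=P_k\), as there is no map \(O\to P_k\). Evaluating at \(\id\in h_O(O)\) therefore gives a natural map from the cofibre of \(|M(P_\bullet)|\to M(O)\) to \(\Phi M(O)\).

Both sides preserve colimits, so we may take \(M=\Sigma^\infty V\) and use \eqref{eq:BPQ}. By cancellation, the fibre of \(\cG(P_\bullet,V)\to\cG(O,V)\) over a span \(O\leftarrow W\to V\) is the simplicial set \(\Hom_O(W,P)^{\bullet+1}\). This is empty when \(W\to O\) is invertible and contractible otherwise. The cofibre is thus the suspension spectrum of the groupoid of spans with invertible backward leg. That groupoid is the set \(h_V(O)\), and the comparison map is the identity of \(\bS[h_V(O)]\).
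\end{proof}

\begin{corollary}\label{cor:nilpotent}
Let \(\kappa M\) be the fibre of the unit \(M\to\Psi\Phi M\). Then \(\kappa^{|G|}\simeq0\), and \(\Phi\) is conservative.
\end{corollary}

\begin{proof}
Suppose that \(M\) vanishes on orbits with more than \(k\) elements. By Lemma \ref{lem:cofibre}, \(M(O)\simeq\Phi M(O)\) when \(|O|\geq k\). Downward induction shows that \(\Phi M\simeq0\) implies \(M\simeq0\). Also, for \(|O|\geq k\), all factors of \(\Psi\Phi M(O)\) other than \(\Phi M(O)\) vanish. So the unit is an equivalence at \(O\), and \(\kappa M\) vanishes on orbits with more than \(k-1\) elements. Now iterate, starting from \(k=|G|\).
\end{proof}

\subsection{Analysing the comonad}
Let \(\cF\) be a family of subgroups of a finite group \(\Lambda\), possibly empty. Choose a finite \(\Lambda\)-set \(S\) such that \(\cF\) consists of the subgroups with a fixed point in \(S\). For an \(E\)-local spectrum \(Y\) with a \(\Lambda\)-action, the \emph{Tate construction for \(\cF\)} is
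\[
Y^{t_\cF\Lambda}=\cofib\Big(\big|(Y\otimes\bS[S^{\bullet+1}])^{h\Lambda}\big|\longrightarrow Y^{h\Lambda}\Big).
\]
Two choices of \(S\) map to each other, so their \v{C}ech nerves are simplicially homotopy equivalent and give the same result. For \(\cF=\{1\}\) this is the cofibre of the additive norm. For the family of all subgroups it is zero.

\begin{proposition}\label{prop:comonad}
For \(F\colon\cD_X^{\op}\to\Sp_E\) and an orbit \(O=G/H\) over \(X\), the map \(\Psi F(O)\to\Phi\Psi F(O)\) is the product of the canonical maps
\[
F(G/K)^{hW_HK}\longrightarrow F(G/K)^{t_{\cF(K,H)}W_HK},
\]
taken over the \(H\)-conjugacy classes of \(K\to H\) in \(\cO_a\).
\end{proposition}

\begin{proof}
Let \(U\) range over the additive maps to \(O\). The maps
\[
\cD_X(-,W)\times\Hom_O(W,U)\longrightarrow h_U
\]
are \(\Lambda_w\)-invariant, and their naturality squares in \(U\) are pullbacks by unique lifting. They are therefore natural for backward maps in \(U\). Apply \(\bS[-]\) to \eqref{eq:decomp} and map into \(F\). Since backward maps act by duals, we obtain an equivalence
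\[
\Psi F(U)\simeq\prod_{w\in\cW(O)}\big(F(W)\otimes\bS[\Hom_O(W,U)]\big)^{h\Lambda_w}
\]
that is natural for transfers on the left and composition on the right.

Take \(U=P_\bullet\) and apply Lemma \ref{lem:cofibre}. The factor at \(w\colon G/K\to G/H\) is the Tate construction for the \(W_HK\)-set \(S_w=\Hom_O(G/K,P)\). A subgroup \(L/K\) fixes a point of \(S_w\) exactly when \(G/L\to G/H\) lifts to \(P\), that is, when \(L\) is not dense in \(H\).
\end{proof}

The factor \(K=H\) is \(F(G/H)\). Another factor can be non-zero only if \(N_H(K)\) is dense in \(H\).

\begin{theorem}\label{thm:additive}
If \(E\) is Tate-acyclic for \(\cO_a\), then \(\Phi\colon\Sp^a_E(X)\to\Fun(\cD_X^{\op},\Sp_E)\) is an equivalence for all \(X\). Conversely, if it is an equivalence for \(X=G/G\), then \(E\) is Tate-acyclic for \(\cO_a\).
\end{theorem}

\begin{proof}
The additive norm is an equivalence on induced objects, and these generate under colimits. So \(E\) is Tate-acyclic exactly when \((-)^{h\Lambda}\) preserves colimits for all admissible Weyl groups \(\Lambda\).

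Suppose this holds. For non-invertible \(w\), the set \(S_w\) is non-empty, so \(|S_w^{\bullet+1}|\) is contractible and the corresponding Tate construction vanishes. By Proposition \ref{prop:comonad}, the factor \(F(O)\) of \(\Psi F(O)\) maps to \(\Phi\Psi F(O)\) by an equivalence. Its composite with the counit is the identity of \(F(O)\), by a triangle identity. Hence the counit is an equivalence. As \(\Phi\) is conservative, so is the unit.

Conversely, if \(\Phi\) is an equivalence then \(\Psi\) preserves colimits. By \eqref{eq:Psi}, so does \(F\mapsto F(W)^{h\Lambda_w}\). An object \(Y\) with a \(\Lambda_w\)-action is naturally a retract of \(F(W)\), where \(F\) is its left Kan extension to \(\cD^{\op}\), because \(F(W)\) is induced from \(\Lambda_w\) to \(\Aut(W)\). Thus \(Y\mapsto Y^{h\Lambda_w}\) preserves colimits.
\end{proof}

\section{Norms}\label{sec:norms}

Put \(\cS=\Span(\Fin^G;\text{all},\text{multiplicative})\). Following \cite{BaHo}, a \emph{normed category} is a product-preserving functor from \(\cS\) to \(\infty\)-categories. A span \(X\xleftarrow{g}Z\xrightarrow{f}Y\) acts by a functor written \(f_\otimes g^*\). A \emph{normed functor} is a natural transformation. As \(\cS\) is semiadditive, all these categories and functors are canonically symmetric monoidal.

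A \emph{normed algebra} is a section of the associated cocartesian fibration that takes backward maps to cocartesian edges. We write \(\NAlg(-)\) for the \(\infty\)-category of these sections.

\subsection{Norms on diagrams}
Let \(J(X)\) be the opposite of the category of finite \(G\)-sets over \(X\) and dense maps. Under disjoint union it is the free symmetric monoidal category on \(\cD_X^{\op}\). By Theorem \ref{thm:compatible}, the functors \(g_!f^*\) preserve dense maps. They make \(J\) a functor from \(\cS^{\op}\) to symmetric monoidal categories.

A symmetric monoidal \(\infty\)-category \(\cC\) therefore gives a normed category
\[
\underline{\cC}(X)=\Fun^\otimes(J(X),\cC)\simeq\Fun(\cD_X^{\op},\cC).
\]
Here \(g^*\) is restriction along \(\cD_Z\to\cD_X\), and
\begin{equation}\label{eq:diagramnorm}
(f_\otimes F)(O)=\bigotimes_{O'\subseteq O\times_YZ}F(O').
\end{equation}

\begin{proposition}\label{prop:algebras}
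There is an equivalence \(\NAlg(\underline{\cC})\simeq\Fun(\cN,\CAlg(\cC))\). Under it, the value of a section at \(G/G\) is the underlying diagram on \(\cD^{\op}\).
\end{proposition}

\begin{proof}
Put \(\cJ=\Span(\Fin^G;\text{dense},\text{multiplicative})\). For \(k\geq0\), let \(\cT_k\to\cS\) be the cartesian fibration classified by \(X\mapsto J(X)^k\). Its objects are tuples \((U_1,\dots,U_k)\) over some \(X\). A morphism to \((V_1,\dots,V_k)\) over \(Y\) consists of a span \(X\leftarrow Z\to Y\) in \(\cS\) and dense maps \(Z\times_YV_i\to U_i\) over \(X\). Call it \emph{marked} if it is cartesian and lies over a backward map.

Sending such a morphism to the spans \(U_i\leftarrow Z\times_YV_i\to V_i\) defines a functor \(\pi\colon\cT_k\to\cJ^k\), which inverts marked morphisms. It has a section \(s\), which regards \((U_i)\) as lying over \(\coprod_iU_i\) and a tuple of spans as lying over their disjoint union.

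The backward maps \(X\leftarrow\coprod_iU_i\) give a transformation \(\id\to s\pi\) with marked components. It is natural because both composites in a naturality square are canonically identified with the span
\[
X\longleftarrow\coprod_iZ\times_YV_i\longrightarrow\coprod_iV_i,
\]
together with the given dense maps. So for any \(\infty\)-category \(\cE\), restriction along \(\pi\) identifies \(\Fun(\cJ^k,\cE)\) with the functors \(\cT_k\to\cE\) that invert marked morphisms. The inverse is restriction along \(s\).

Functors \(\cT_k\to\cE\) are the same as sections of the cocartesian fibration classified by \(X\mapsto\Fun(J(X)^k,\cE)\). Such a section is cocartesian over an edge exactly when the functor inverts the cartesian lifts of that edge; see \cite[Corollary 3.2.2.13]{HTT} and \cite[Section 7]{GHN}. Thus the sections that are cocartesian over backward maps form \(\Fun(\cJ^k,\cE)\).

This identification is natural in \(\cE\). It is also natural in the finite pointed set \(\langle k\rangle\), since \(\pi\) commutes with disjoint unions. Now \(\Fun^\otimes(J(X),\cC)\) is the end of \(\Fun(J(X)^k,\cC^k)\) over finite pointed sets, and forming categories of sections commutes with limits. We conclude that
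\[
\NAlg(\underline{\cC})\simeq\Fun^\otimes(\cJ,\cC).
\]

Dense maps are bijective on sets of orbits, so
\[
\cJ\Big(\coprod_iO_i,\coprod_jO'_j\Big)\simeq\prod_i\coprod_j\cN(O_i,O'_j).
\]
Hence \(\cJ\) is the free finite coproduct completion of \(\cN\), with its cocartesian monoidal structure. Symmetric monoidal functors from a cocartesian monoidal category to \(\cC\) are the same as finite-coproduct-preserving functors to \(\CAlg(\cC)\), by \cite[Theorem 2.4.3.18 and Proposition 3.2.4.7]{HA}. The result follows. The value at \(G/G\) is given by restriction along \(J(G/G)\to\cJ\).
\end{proof}

\subsection{Norms on incomplete spectra}
The right adjoints \(f_*g^*\) of the functors \(g_!f^*\) make \(X\mapsto\Fin^G_{/X}\) a normed category. They preserve pullbacks, and they preserve additive maps by Theorem \ref{thm:compatible}. So \(\cB\) is a normed category.

\begin{lemma}\label{lem:normedB}
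The functors \(U\mapsto\bS[h_U]\) form a normed functor \(\cB\to\underline{\Sp}\).
\end{lemma}

\begin{proof}
Give \(\Fin\) the cartesian monoidal structure. For a symmetric monoidal category \(I\), make \(\Fun^\otimes(I,\Fin)\) an adequate triple, with the cartesian transformations as backward maps and all transformations as forward maps. Since \(\Span\) preserves products, evaluation induces a functor
\[
\Span\big(\Fun^\otimes(I,\Fin)\big)\longrightarrow\Fun^\otimes(I,\Span(\Fin)),
\]
naturally in \(I\).

The restricted Yoneda functors \(\Fin^G_{/X}\to\Fun^\otimes(J(X),\Fin)\) are natural in \(X\in\cS\), by the adjunctions \(g_!f^*\dashv f_*g^*\). They are maps of adequate triples, as in \eqref{eq:pairing}. Apply \(\Span\), then the displayed functor, then \(\Span(\Fin)\to\Sp\).
\end{proof}

To pass to spectra we use the following case of \cite[Lemma 4.1]{BaHo}. Let \(\cP\) be a compactly generated presentably symmetric monoidal \(\infty\)-category whose compact objects are closed under finite tensor products. Let \(T\) be a compact object such that the cyclic permutation of \(T^{\otimes3}\) is homotopic to the identity. Then \(\cP\to\cP[T^{-1}]\) is initial among the symmetric monoidal functors that preserve sifted colimits and invert \(T\). Here the targets have sifted colimits, and their tensor products preserve them.

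\begin{theorem}\label{thm:norms}
The normed structure on \(\cB\) extends to \(\Sp^a\), with functors \(f_\otimes g^*\) that preserve sifted colimits. It descends to \(\Sp^a_E\) for every \(E\), and geometric fixed points form a normed functor \(\Phi\colon\Sp^a_E\to\underline{\Sp_E}\).
\end{theorem}

\begin{proof}
Let \(\cP(X)\) be the free sifted cocompletion of \(\cB(X)\), that is, the product-preserving presheaves of spaces \cite[Section 5.5.8]{HTT}. Then \(\cP\) is a normed category. The functors \eqref{eq:diagramnorm} preserve sifted colimits, so Lemma \ref{lem:normedB} extends to a normed functor \(\cP\to\underline{\Sp}\).

The category \(\Sp^a(X)\) is the stabilisation \(\cP(X)[(S^1)^{-1}]\), where \(S^1\) is the suspension of the unit, and the quoted lemma applies to it. The functors \(g^*\) preserve \(S^1\). We claim that \(f_\otimes S^1\) is invertible in \(\Sp^a(Y)\) for every multiplicative \(f\colon Z\to Y\).

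Let \(C_k\) be the set of non-base \(k\)-simplices of \(\Delta^1/\partial\Delta^1\). Simplicial operators act by partially defined maps, which are spans with injective backward leg. Then \(S^1\in\cP(Z)\) is the realisation of \(Z\times C_\bullet\), so \(f_\otimes S^1\) is the realisation of \(Q_\bullet=f_*(Z\times C_\bullet)\).

Each map \(Q_k\to Y\) is additive, by compatibility. Hence \(Q_k\) is self-dual in \(\cB(Y)\), by the span \(Y\leftarrow Q_k\to Q_k\times_YQ_k\) and its reverse. The fibre of \(Q_k\) over \(y\) is the set of non-base \(k\)-simplices in the smash power of the circle indexed by \(f^{-1}(y)\). For \(k>|Z|\), the degeneracies are therefore injections whose images cover \(Q_k\).

It follows that the normalised terms of \(\Sigma^\infty Q_\bullet\) are retracts of dualisable objects and vanish in degrees above \(|Z|\). The skeletal filtration shows that \(f_\otimes S^1\) is dualisable. By \eqref{eq:diagramnorm}, each value of \(\Phi f_\otimes S^1\simeq f_\otimes\Phi S^1\) is a sphere. So \(\Phi\) takes the evaluation map of \(f_\otimes S^1\) to an equivalence. Since \(\Phi\) is conservative, the claim follows.

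By the universal property, each \(f_\otimes g^*\) extends to the stabilisations. Thus the pairs
\[
\big(\cP(X),\ \text{the objects that become invertible in }\Sp^a(X)\big)
\]
form a functor on \(\cS\). Universally inverting the chosen objects is functorial in the pair. This gives the normed category \(\Sp^a\), and the normed functor \(\Phi\), as \(S^1\) is invertible in \(\underline{\Sp}(X)\).

Finally, \(\Phi\) is conservative and commutes with \(E\otimes-\). So a map in \(\Sp^a(X)\) is a levelwise \(E\)-equivalence exactly when its image under \(\Phi\) is. By \eqref{eq:diagramnorm}, the functors \(f_\otimes g^*\) preserve these maps. Inverting them gives the statements for \(\Sp^a_E\).
\end{proof}

\section{Understanding and simplifying the model}\label{sec:model}

\subsection{Understanding the model}
Theorem \ref{thm:norms} and Proposition \ref{prop:algebras} give, for every \(E\), a functor
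\[
\Phi\colon\NAlg(\Sp^a_E)\longrightarrow\NAlg(\underline{\Sp_E})\simeq\Fun(\cN,\CAlg(\Sp_E)).
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:additive}, \(\Phi\) is an equivalence of normed categories. It therefore induces an equivalence on normed algebras.

For the rational statement, let \(q\colon\cN\to\hN\) be the projection. The restriction functor
\[
q^*\colon\Fun(\hN,\Sp_{H\Q})\to\Fun(\cN,\Sp_{H\Q})
\]
is symmetric monoidal and conservative. It preserves colimits and has a left adjoint. On generators, the unit of this adjunction is \(H\Q\otimes\bS[\cN(O,-)]\to H\Q\otimes\bS[\hN(O,-)]\). This is an equivalence because the automorphism groups of spans are finite. So \(q^*\) is an equivalence, and it induces one on commutative algebras.

The \(\infty\)-category \(\CAlg(\Sp_{H\Q})\) is presented by the combinatorial model category of unbounded commutative differential graded \(\Q\)-algebras \cite[Proposition 7.1.4.11]{HA}. Diagrams in it on an ordinary category are presented by strict diagrams, with objectwise quasi-isomorphisms \cite[Proposition 1.3.4.25]{HA}.
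\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We first lift \(\Psi\) to normed algebras. A map of cocartesian fibrations with fibrewise right adjoints has a relative right adjoint \cite[Proposition 7.3.2.6]{HA}. So \((\Phi,\Psi)\) gives an adjunction on categories of sections. It restricts to normed algebras provided that the exchange map \(g^*\Psi\to\Psi g^*\) is an equivalence for all \(g\colon Z\to X\).

It suffices to check this for \(E=\bS\). The adjunction \(g_!\dashv g^*\) passes to \(\cB\), so that \((g^*M)(U)=M(g_!U)\). On diagrams, the left adjoint of \(g^*\) sums over the lifts of \(O\to X\) to \(Z\). Passing to left adjoints, we need \(g_!\Phi\to\Phi g_!\) to be an equivalence. On a generator \(\Sigma^\infty U\), this map is induced by the bijections
\[
\coprod_{\text{lifts }O\to Z}\Hom_Z(O,U)\longrightarrow\Hom_X(O,U).
\]
So the adjunction lifts. Let \(\Theta=\Phi\Psi\) be its comonad. Proposition \ref{prop:comonad} gives the stated formula.

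By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, it remains to show that \(\Phi\) is conservative and that \(\Phi\)-split cosimplicial objects have totalisations preserved by \(\Phi\). Limits of normed algebras exist and are formed fibrewise, since each \(g^*\) preserves limits. We may therefore work in \(\Sp^a_E(X)\), where \(\Phi\) is conservative by Corollary \ref{cor:nilpotent}.

Call a cosimplicial object in a stable \(\infty\)-category \emph{absolute} if it has a totalisation that every exact functor preserves. Split objects are absolute. Absolute objects are closed under exact functors, fibres and extensions. Suppose that \(\Phi M^\bullet\) is absolute. Then so are \(\Psi\Phi M^\bullet\) and \(\Phi\Psi\Phi M^\bullet\), and hence so is \(\Phi\kappa M^\bullet\). By induction, every \(\Psi\Phi\kappa^jM^\bullet\) is absolute. The fibre sequences
\[
\kappa^{j+1}M^\bullet\to\kappa^jM^\bullet\to\Psi\Phi\kappa^jM^\bullet
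\]
and the vanishing of \(\kappa^{|G|}\) show that \(M^\bullet\) is absolute. In particular, \(\Phi\) preserves its totalisation.
\end{proof}

\begin{corollary}
Rational bi-incomplete ring spectra with homotopy concentrated in degree zero form a category equivalent to that of rational \((\cO_a,\cO_m)\)-Tambara functors. The Tambara functor corresponding to \(R\) has values \(\pi_0R(U)\).
\end{corollary}

\begin{proof}
By \eqref{eq:Psi}, \(\pi_kR(U)\cong\prod_w(\pi_k\Phi R(W))^{\Lambda_w}\). So \(R\) is concentrated in degree zero exactly when \(\Phi R\) is. By Theorems \ref{thm:B} and \ref{thm:C}, both categories are equivalent to diagrams of commutative \(\Q\)-algebras on \(\hN\). The same formula identifies the values.
\end{proof}

\subsection{Splitting the model}
Let \(H_a(L)\) be the smallest subgroup containing \(L\) with \(H_a(L)\to G\) in \(\cO_a\). In \cite{BHK}, two subgroups are called \emph{inseparable} when their images under \(H_a\) are conjugate. Each union \(\cU\) of inseparability classes gives an idempotent \(e_\cU\) of the rational \(\cO_a\)-Burnside ring, whose marks are the indicator function of \(\cU\); see \cite[Section 3.1]{BHK}.

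\begin{corollary}\label{cor:splitting}
The model interacts with these idempotents as follows.
\begin{enumerate}
\item The components of \(\cD\) are the inseparability classes. The components of \(\cN\) are obtained by merging the classes of \(K\) and \(H\) for each \(K\to H\) in \(\cO_m\). For Tate-acyclic \(E\), the category \(\NAlg(\Sp^a_E)\) is a product indexed by the components of \(\cN\).
\item The sets \(\{(H)\mid\Phi R(G/H)\not\simeq0\}\), for rational bi-incomplete ring spectra \(R\), are exactly the downward closed sets for \(\preceq\).
\item The summand \(e_\cU\bS_\Q\) of the rational incomplete sphere underlies a bi-incomplete ring spectrum if and only if \(H\in\cU\) implies \(K\in\cU\) for every \(K\to H\) in \(\cO_m\).
\end{enumerate}
\end{corollary}

\begin{proof}
Every \(L\) is dense in \(H_a(L)\), by minimality and transitivity. If \(L\) is dense in \(H\), then \(H_a(L)\cap H\to H\) forces \(H\subseteq H_a(L)\), so \(H_a(L)=H_a(H)\). This identifies the components of \(\cD\). The rest of (1) follows from the definition of \(\cN\) and Theorem \ref{thm:C}.

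The zero ring maps only to itself, so the sets in (2) are downward closed. Conversely, the full subcategory of \(\CAlg(\Sp_{H\Q})\) on \(H\Q\) and \(0\) is the poset \(H\Q\to0\). A downward closed set thus defines a diagram with value \(H\Q\) on that set and \(0\) elsewhere.

A union of inseparability classes is downward closed exactly under the condition in (3). In that case the unit map identifies \(e_\cU\bS_\Q\) with the ring just constructed, as can be checked after applying \(\Phi\).
\end{proof}

For complete \(\cO_a\), the question of which localisations preserve norms was studied by Hill and Hopkins \cite{HH} and by B\"ohme \cite{Boh}.

\section{Examples}\label{sec:examples}

For a cyclic group we write \(R_k\) for the value of a diagram at \(G/C_k\). It has an action of \(G/C_k\), which we leave out of the pictures.

\begin{ex}
Let \(\cO_a\) be complete. The dense maps are the isomorphisms, so \(\cN\) is the category of orbits and multiplicative maps. Rationally, Theorem \ref{thm:C} recovers the models for finite \(G\) in \cite{Wim,Tig,BDL}. In Theorem \ref{thm:D} only the normal subgroups \(K\) of \(H\) contribute, each through the Tate construction for the family of proper subgroups of \(H/K\).

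At the other extreme, let both transfer systems be trivial. Every map of orbits is dense and \(\cN=(\Orb^G)^{\op}\). Every \(E\) is Tate-acyclic, and we obtain coefficient systems of commutative ring spectra.
\end{ex}

\begin{ex}
Let \(G=C_6\), and let \(\cO_a=\cO_m\) have non-identity maps \(C_1\to C_3\) and \(C_2\to C_6\). The proper dense inclusions are \(C_1\subset C_2\) and \(C_3\subset C_6\). The pair is compatible by Theorem \ref{thm:A}, and
\[
\cN\simeq(\Orb^{C_2})^{\op}\times\Orb^{C_3}.
\]
Here \(n=3\). After inverting \(3\) alone, a bi-incomplete ring is an equivariant commutative square
\[
\xymatrix{R_2\ar[r]^{\nu}\ar[d]_{\rho}&R_6\ar[d]^{\rho}\\R_1\ar[r]_{\nu}&R_3.}
\]
The columns correspond to the two additive summands found in \cite{BHK}, and the norms join them. Integrally, \(\Theta\) replaces \(R_6\) by \(R_6\times R_2^{tC_3}\) and \(R_3\) by \(R_3\times R_1^{tC_3}\).
\end{ex}

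\begin{ex}
Let \(G=C_8\) and let \(\cO_a\) be generated by \(C_1\to C_8\). Since \(C_2\) is dense in \(C_4\), Theorem \ref{thm:A} rules out a norm from \(C_1\) to \(C_4\). It allows \(\cO_m\) to have the single non-identity map \(C_1\to C_2\). The diagrams then have the form
\[
R_8\xrightarrow{\ \rho\ }R_4\xrightarrow{\ \rho\ }R_2\xleftarrow{\ \nu\ }R_1.
\]
By Corollary \ref{cor:splitting}, the summand of the rational sphere for the class \(\{C_1\}\) carries norms, while the summand for \(\{C_2,C_4,C_8\}\) does not.
\end{ex}

\begin{ex}
Let \(G=C_8\), and let \(\cO_a=\cO_m\) have the single non-identity map \(C_2\to C_4\). The incomplete Burnside ring of \(G\) is \(\Z\), so its idempotents give no information. All inclusions are dense except \(C_1\subset C_4\) and \(C_2\subset C_4\), and the pair is compatible. The diagrams have the form
\[
\xymatrix{R_8\ar[r]^{\rho}\ar[dr]_{\rho}&R_2\ar[r]^{\rho}\ar[d]^{\nu}&R_1\\&R_4,}
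\]
where the triangle need not commute. Indeed,
\[
\cN(G/C_8,G/C_4)\simeq *\amalg BC_2.
\]
The second component is the span with apex \(G/C_2\), whose automorphism group is \(C_4/C_2\).

For Tate-acyclic \(E\), consider the free diagram on one generator of \(R_8\) in degree zero. Its value \(R_4\) is the free commutative algebra in \(\Sp_E\) on the localisation of \(\bS\oplus\bS[BC_2]\). Rationally this is \(\Q[x,y]\). At the prime \(2\) and height \(h\geq1\), the space \(BC_2\) is not \(K(h)\)-acyclic. So the \(K(h)\)-local model uses the \(2\)-morphisms of \(\cN\), although the rational model does not.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AMGR} D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{Stratified noncommutative geometry}, Mem. Amer. Math. Soc. (2024).

\bibitem{BaHo} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BDL} W.~Balderrama, J.~M.~Davies and S.~Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515.

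\bibitem{BBHK} D.~Barnes, A.~M.~Bohmann, M.~A.~Hill and M.~K\k{e}dziorek, \emph{Global dimension of the category of rational incomplete Mackey functors for a finite abelian group \(G\)}, arXiv:2605.03068.

\bibitem{BHK} D.~Barnes, M.~A.~Hill and M.~K\k{e}dziorek, \emph{Splitting rational incomplete Mackey functors}, arXiv:2410.10962.

\bibitem{Bar} C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic \(K\)-theory (I)}, Adv. Math. 304 (2017).

\bibitem{BH19} A.~J.~Blumberg and M.~A.~Hill, \emph{Equivariant stable categories for incomplete systems of transfers}, arXiv:1909.04732.

\bibitem{BH22} A.~J.~Blumberg and M.~A.~Hill, \emph{Bi-incomplete Tambara functors}, arXiv:2104.10521.

\bibitem{Boh} B.~B\"ohme, \emph{Multiplicativity of the idempotent splittings of the Burnside ring and the \(G\)-sphere spectrum}, Adv. Math. 347 (2019).

\bibitem{Chan} D.~Chan, \emph{Bi-incomplete Tambara functors as \(\cO\)-commutative monoids}, arXiv:2208.05555.

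\bibitem{CMQSV} D.~Chan, D.~Mehrle, J.~D.~Quigley, B.~Spitz and D.~Van Niel, \emph{On the Tambara affine line}, preprint (2024).

\bibitem{CHLL} B.~Cnossen, R.~Haugseng, T.~Lenz and S.~Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, arXiv:2407.08399.

\bibitem{FOOQW} E.~Franchere, K.~Ormsby, A.~M.~Osorno, W.~Qin and R.~Waugh, \emph{Self-duality of the lattice of transfer systems via weak factorization systems}, Homology Homotopy Appl. 24 (2022).

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in \(\infty\)-categories}, Doc. Math. 22 (2017).

\bibitem{Gla} S.~Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.

\bibitem{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).

\bibitem{GS} J.~P.~C.~Greenlees and H.~Sadofsky, \emph{The Tate spectrum of \(v_n\)-periodic complex oriented theories}, Math. Z. 222 (1996).

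\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and \(\infty\)-categories of spans}, Forum Math. Sigma 11 (2023).

\bibitem{HH} M.~A.~Hill and M.~J.~Hopkins, \emph{Equivariant multiplicative closure}, arXiv:1303.4479.

\bibitem{HS} M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem{Kuhn} N.~J.~Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. 157 (2004).

\bibitem{LS} S.~Lack and R.~Street, \emph{Combinatorial categorical equivalences of Dold--Kan type}, J. Pure Appl. Algebra 219 (2015).

\bibitem{LLP} T.~Lenz, S.~Linskens and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

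\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Th} J.~Th\'evenaz, \emph{Some remarks on \(G\)-functors and the Brauer morphism}, J. Reine Angew. Math. 384 (1988).

\bibitem{TW} J.~Th\'evenaz and P.~Webb, \emph{Simple Mackey functors}, Rend. Circ. Mat. Palermo (2) Suppl. 23 (1990).

\bibitem{Tig} G.~Tigilauri, \emph{A model for normed algebras in rational \(G\)-spectra}, preprint (2026).

\bibitem{Wim} C.~Wimmer, \emph{A model for genuine equivariant commutative ring spectra away from the group order}, arXiv:1905.12420.

\bibitem{Yang} L.~Yang, \emph{On normed \(\mathbb E_\infty\)-rings in genuine equivariant \(C_p\)-spectra}, preprint (2023).

\end{thebibliography}

\end{document}
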